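\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ii{\mathbf{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Bex{\mathcal B_{\mathrm{ex}}}
\newcommand\fex{f_{\mathrm{ex}}}

\begin{document}

\title[The tail of the Brownian excursion area]
{The right tail of the Brownian excursion area from its moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Louchard found complete asymptotic expansions for the right tails
of the density and the distribution function of the Brownian excursion area.
We give a short proof. The expansions follow from the classical recursions
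for the moments by a Tauberian theorem, whose side condition can be read off
from Darling's series for the Laplace transform. The tools are the
Phragm\'en--Lindel\"of principle for a quadrant and one Fourier inversion.
The first four terms are computed by hand.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Denote by $\Bex$ the area under a standard Brownian excursion of duration
$1$. Its Laplace transform was found by Darling \cite{Darling} and Louchard
\cite{Louchard}, and recursions for its moments by Louchard \cite{Louchard}
and Tak\'acs \cite{Takacs}; Janson's survey \cite{Survey} collects these
formulas. Our subject is the following description of the right tail.

\begin{theorem}[Janson and Louchard {\cite[Theorem 1.1]{JL}}]\label{Tex}
The variable $\Bex$ has a continuous density $\fex$ on $(0,\infty)$. As
$x\to\infty$, there are complete asymptotic expansions in powers of $x^{-2}$,
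\begin{align}
\fex(x)&\sim\frac{72\sqrt6}{\sqrt\pi}\,x^2e^{-6x^2}
\Bigl(1-\frac1{9x^2}-\frac5{1296x^4}-\frac{25}{46656x^6}+\cdots\Bigr),
\label{fex}\\
\P(\Bex>x)&\sim\frac{6\sqrt6}{\sqrt\pi}\,xe^{-6x^2}
\Bigl(1-\frac1{36x^2}-\frac1{648x^4}-\frac{7}{46656x^6}+\cdots\Bigr).
\label{Pex}
\end{align}
\end{theorem}

Here and below, $\sim$ followed by a series means that the series may be cut
off after any number of terms, with an error of the order of the next term.

The proof in \cite{JL} builds on work of Tolmatz \cite{Tolmatz}. It inverts
a double Laplace transform, uses cancellations between Airy functions on two
complex rays, and estimates the resulting double integral by a
two-dimensional saddle point method. We know of no other earlier proof. The
same method gives in \cite{JL} the tails of six further Brownian areas, which
we do not consider here. For the integrals of the absolute values of Brownian
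motion and the Brownian bridge, Fatalov \cite{Fatalov} obtained the leading
term of the tail probability by Laplace's method in Banach spaces.

The moments of $\Bex$ are much easier to estimate than its density.
Cs\"org\H o, Shi and Yor \cite{CSY} used them to show that
$-\ln\P(\Bex>x)\sim6x^2$. Complete expansions of the moments can be obtained
from an integral formula of Kearney, Majumdar and Martin \cite{KMM}, or
directly from Tak\'acs's recursion. The latter is pointed out in
\cite[Section 9]{JL}, where the authors add that they know no way of getting
from there to Theorem~\ref{Tex}.

We provide such a way. Let $X:=\sqrt{12}\,\Bex$. The moments give an
approximation of $\E\cosh(zX)$ by $e^{z^2/2}$ times a rational function, with
an error $O(|z|^{-2N}e^{|z|^2/2})$, where $N$ is arbitrary. This bound is too
large away from the real axis. The Phragm\'en--Lindel\"of principle gives a
second bound $O(|z|^{9}|e^{z^2/2}|)$ for the same error when
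$|\arg z|\le\pi/4$. The geometric mean of the two bounds is small enough for
Fourier inversion.

We use the following known facts about $\Bex$: the formulas
\eqref{mom}--\eqref{lin} for the moments and the series \eqref{darling} for
the Laplace transform. These are exact identities from
\cite{Darling,Louchard,Takacs}. No result of \cite{JL} is used.

Section~\ref{Staub} states the Tauberian theorem. Its two hypotheses are
checked in Sections \ref{Smom} and~\ref{Slap}, the coefficients in
\eqref{fex} and \eqref{Pex} are computed in Section~\ref{Shigher}, and the
Tauberian theorem is proved in Section~\ref{Sproof}.

Throughout, $Z$ is a standard normal variable and
$\varphi(x):=(2\pi)^{-1/2}e^{-x^2/2}$ is its density. The letters $C$ and $c$
stand for positive constants that may change from line to line. They, and the
constants implied by $O$, may depend on the number of terms in an expansion.

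\section{A Tauberian theorem}\label{Staub}

Let $X$ be a positive random variable with finite moments. For even $n=2m$ we
compare its moments with $\E Z^n=n!/(2^mm!)$, and define
\begin{equation}\label{F}
r_n:=\frac{\E X^n}{\E Z^n},\qquad
F(z):=\E\cosh(zX)=\sum_{m=0}^\infty r_{2m}\frac{(z^2/2)^m}{m!}.
\end{equation}
If $r_n=O(n)$, then $X$ has exponential moments of all orders and $F$ is
entire.

\begin{theorem}\label{Ttaub}
Suppose that, as $n\to\infty$ through even integers,
\begin{equation}\label{A}
r_n\sim\beta_{-1}n+\beta_0+\frac{\beta_1}{n+2}
+\frac{\beta_2}{(n+2)(n+4)}+\cdots,
\end{equation}
and that, for some $q\ge1$ and with $\theta=\arg z$,
\begin{equation}\label{B}
|F(z)|\le C|z|^{-2}|\cos2\theta|^{-q}
\qquad\text{whenever }\cos2\theta<0.
\end{equation}
Then $X$ has a continuous density $p$ on $(0,\infty)$, and
\begin{equation}\label{p}
p(x)\sim2\varphi(x)\sum_{j\ge-1}b_jx^{-2j},\qquad x\to\infty,
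\end{equation}
where the $b_j$ are given by the identity of formal series
\begin{equation}\label{b}
\sum_{j\ge-1}b_jx^{-2j}=\sum_{l\ge0}\frac{(-1/2)^l}{l!}R^{(2l)}(x),
\qquad R(x):=\sum_{j\ge-1}\beta_jx^{-2j}.
\end{equation}
\end{theorem}

Any asymptotic series in the powers $n,1,n^{-1},\dots$ can be rewritten in
the form \eqref{A}, so the first hypothesis only asks that $r_n$ has such an
expansion.

Since $-(x^{-2j-1}\varphi(x))'=(x^{-2j}+(2j+1)x^{-2j-2})\varphi(x)$,
integration of \eqref{p} gives
\begin{equation}\label{tail}
\P(X>x)\sim2\varphi(x)\sum_{j\ge-1}b^*_jx^{-2j-1},
\end{equation}
where $b^*_{-1}=b_{-1}$ and $b^*_j=b_j-(2j-1)b^*_{j-1}$ for $j\ge0$.

\begin{remark}
Some side condition such as \eqref{B} is needed, since moving a mass
$e^{-k^3}$ from a fixed bounded interval to each large integer $k$ does not
affect \eqref{A}. Other Tauberian theorems for rapidly decreasing densities
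are given by Balkema, Kl\"uppelberg and Stadtm\"uller \cite{BKS} and by
Borovkov \cite{Borovkov}.
\end{remark}

In the next three sections, $X=\sqrt{12}\,\Bex$.

\section{Asymptotics of the moments}\label{Smom}

By Tak\'acs \cite{Takacs}, see also \cite[(6), (7), (64), (70), (71)]{Survey},
\begin{equation}\label{mom}
\E\Bex^n=\frac{4\sqrt\pi\,2^{-n/2}n!}{\Gamma((3n-1)/2)}
\Bigl(\frac34\Bigr)^nk_n,
\end{equation}
where $k_0=-\frac12$ and the following two recursions hold for $n\ge1$:
\begin{align}
k_n&=\Bigl(n-\frac43\Bigr)k_{n-1}+\sum_{j=1}^{n-1}k_jk_{n-j},\label{quad}\\
k_n&=\frac{6n}{6n-1}\,g_n-\sum_{j=1}^{n-1}g_jk_{n-j},
\qquad g_n:=\frac{\Gamma(n+\frac16)\Gamma(n+\frac56)}{2\pi\,n!}.\label{lin}
\end{align}
(Tak\'acs's $K_n$ is $(3/4)^nk_n$. The linear recursion goes back to Louchard
\cite{Louchard}.) Put
\[
u_n:=\frac{2\pi k_n}{\Gamma(n)},\qquad
e_i(n):=\frac{\Gamma(n-i)}{\Gamma(n)}=\frac1{(n-1)\cdots(n-i)}.
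\]
The next lemma is essentially known: see \cite[Section 7]{Survey} for the
history of the limit $u_n\to1$, and \cite{JL,KMM} for further terms. We prove
it by the usual argument for factorially growing sequences, cf.\ Bender
\cite{Bender}.

\begin{lemma}\label{Lu}
Let $d_0:=1$ and $d_i:=-\frac2i\sum_{j=2}^{i+1}k_jd_{i+1-j}$ for $i\ge1$.
Then, for every $N\ge1$,
\begin{equation}\label{u}
u_n=\sum_{i=0}^{N-1}d_ie_i(n)+O(n^{-N}),\qquad n\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $J\ge1$ we have
\begin{equation}\label{conv}
\sum_{j=J}^{n-J}\Gamma(j)\Gamma(n-j)=O\bigl(n^{-J}\Gamma(n)\bigr),
\end{equation}
because every term except the first and the last is at most
$\Gamma(J+1)\Gamma(n-J-1)$. Stirling's formula gives
$2\pi g_n=\Gamma(n)(1+O(1/n))$. By \eqref{mom}, $k_n>0$ for $n\ge1$, so
\eqref{lin} shows that $k_n\le\frac65g_n=O(\Gamma(n))$. The sum in
\eqref{lin} is therefore $O(\Gamma(n)/n)$ by \eqref{conv}. This proves
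\eqref{u} for $N=1$.

Since $k_1=\frac16$, the recursion \eqref{quad} reads
$k_n-(n-1)k_{n-1}=\sum_{j=2}^{n-2}k_jk_{n-j}$ for $n\ge3$. Hence, by
\eqref{conv},
\[
u_n-u_{n-1}=2\sum_{j=2}^{N+1}k_je_j(n)u_{n-j}+O(n^{-N-2}).
\]
Assume \eqref{u} and insert it on the right. As $e_j(n)e_i(n-j)=e_{i+j}(n)$,
we get
\[
u_n-u_{n-1}=-\sum_{i=1}^Nid_ie_{i+1}(n)+O(n^{-N-2}).
\]
Here $-ie_{i+1}(n)=e_i(n)-e_i(n-1)$. Summing over $n+1,n+2,\dots$ and using
$u_n\to1$, we obtain \eqref{u} with $N+1$ in place of $N$.
\end{proof}

For $n=2m$, formula \eqref{mom} becomes
\begin{equation}\label{r}
r_n=(3n-1)s_nu_n,\qquad
s_n:=\Bigl(\frac{27}4\Bigr)^m
\frac{m\,\Gamma(m)\Gamma(2m)}{\sqrt\pi\,\Gamma(3m+\frac12)}.
\end{equation}
By Stirling's series, $s_n$ has an asymptotic expansion in powers of $1/n$
with leading term $1$, and by Lemma~\ref{Lu} so has $u_n$. Thus \eqref{A}
holds, with $\beta_{-1}=3$.

\section{The Laplace transform}\label{Slap}

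Let $a_1,a_2,\dots$ be the zeros of the Airy function. They are negative, and
$|a_j|\ge cj^{2/3}$ \cite[10.4.94]{AS}. Darling's formula \cite{Darling}, see
also \cite{Louchard} and \cite[(80)]{Survey}, states in our scaling that
\begin{equation}\label{darling}
\E e^{-zX}=\sqrt{24\pi}\,z\sum_{j=1}^\infty
\exp\bigl(-6^{1/3}|a_j|z^{2/3}\bigr),\qquad z>0.
\end{equation}
The left side is entire, since $r_n=O(n)$. The series converges locally
uniformly in the sector $|\arg z|<3\pi/4$, where $\Re z^{2/3}>0$. So
\eqref{darling} holds in this sector.

Suppose that $\cos2\theta<0$, that is, $\pi/4<|\theta|<3\pi/4$, and let
$\kappa:=\cos(2\theta/3)>0$. The inequality $e^{-y}\le Cy^{-9/2}$ for $y>0$
gives
\[
|\E e^{-zX}|\le C|z|\sum_{j=1}^\infty
\bigl(j^{2/3}|z|^{2/3}\kappa\bigr)^{-9/2}\le C|z|^{-2}\kappa^{-9/2}.
\]
Moreover, $|\cos2\theta|=3\kappa-4\kappa^3\le3\kappa$, and thus
$|\E e^{-zX}|\le C|z|^{-2}|\cos2\theta|^{-9/2}$. Replacing $z$ by $-z$ does
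not change $\cos2\theta$, so \eqref{B} holds with $q=9/2$.

Theorem~\ref{Ttaub} now applies, with $b_{-1}=b^*_{-1}=3$. Since
\begin{equation}\label{scale}
\fex(x)=\sqrt{12}\,p(\sqrt{12}\,x),\qquad
\P(\Bex>x)=\P(X>\sqrt{12}\,x),
\end{equation}
the complete expansions in Theorem~\ref{Tex} exist and have the stated
leading terms.

\section{Higher order terms}\label{Shigher}

The remaining coefficients are a matter of arithmetic. From \eqref{quad} and
Lemma~\ref{Lu},
\[
(k_2,k_3,k_4)=\Bigl(\frac5{36},\frac5{18},\frac{1105}{1296}\Bigr),\qquad
(d_1,d_2,d_3)=-\Bigl(\frac5{18},\frac{155}{648},\frac{17315}{34992}\Bigr),
\]
and therefore
\[
u_n=1-\frac5{18n}-\frac{335}{648n^2}-\frac{52145}{34992n^3}+O(n^{-4}).
\]
The correction terms in Stirling's series are
$\frac1{12y}-\frac1{360y^3}+\cdots$ for $\ln\Gamma(y)$, and
$-\frac1{24y}+\frac7{2880y^3}+\cdots$ for $\ln\Gamma(y+\frac12)$. They give
$\ln s_n=\frac5{18n}-\frac{25}{972n^3}+O(n^{-5})$. By \eqref{r},
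\begin{align*}
r_n&=(3n-1)\Bigl(1-\frac5{9n^2}-\frac5{3n^3}+O(n^{-4})\Bigr)\\
&=3n-1-\frac{5}{3(n+2)}-\frac{70}{9(n+2)(n+4)}+O(n^{-3}).
\end{align*}
Thus $R(x)=3x^2-1-\frac53x^{-2}-\frac{70}9x^{-4}+\cdots$. To this order only
$R-\frac12R''$ contributes to \eqref{b}, and \eqref{p} and \eqref{tail}
become
\begin{align*}
p(x)&\sim2\varphi(x)
\Bigl(3x^2-4-\frac5{3x^2}-\frac{25}{9x^4}+\cdots\Bigr),\\
\P(X>x)&\sim2\varphi(x)
\Bigl(3x-\frac1x-\frac2{3x^3}-\frac7{9x^5}+\cdots\Bigr).
\end{align*}
Substitution in \eqref{scale} gives \eqref{fex} and \eqref{Pex}.

\section{Proof of Theorem~\ref{Ttaub}}\label{Sproof}

Fix $N\ge1$, and let
\[
R_N(z):=\sum_{j=-1}^{N-1}\beta_jz^{-2j},\qquad
D(z):=F(z)-R_N(z)e^{z^2/2}.
\]
The two lemmas below give the two bounds described in the introduction.

\begin{lemma}\label{L1}
For all $z\ne0$, $|D(z)|\le C|z|^{-2N}e^{|z|^2/2}$.
\end{lemma}

\begin{proof}
Expand $D$ in powers of $v:=z^2/2$. No power below $v^{-N}$ occurs. By
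\eqref{F} and \eqref{A}, the coefficient of $v^m$ for $m\ge1$ is
\[
\frac1{m!}\biggl(r_{2m}-\sum_{j=-1}^{N-1}\beta_j\frac{m!}{2^j(m+j)!}\biggr)
=O\Bigl(\frac{m^{-N}}{m!}\Bigr)=O\Bigl(\frac1{(m+N)!}\Bigr).
\]
Hence $|D(z)|\le C\sum_{m\ge-N}|v|^m/(m+N)!=C|v|^{-N}e^{|v|}$.
\end{proof}

For the second lemma we use the Phragm\'en--Lindel\"of principle in its basic
form \cite[\S5.61]{Titchmarsh}: a function that is analytic and $O(e^{C|w|})$
in a closed quadrant, and bounded on its two sides, is bounded in the
quadrant. The idea of applying it to an even transform, regarded as a
function of $z^2$, is borrowed from the classical proof of Hardy's
uncertainty principle \cite{Hardy}.

\begin{lemma}\label{L2}
For all $z$, $|F(z)|\le C(1+|z|)^{2q}\max\bigl(1,|e^{z^2/2}|\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{F} and $r_n=O(n)$, we have $F(z)=\Phi(z^2)$, where $\Phi$ is entire
and
\begin{equation}\label{Phi}
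|\Phi(w)|\le C(1+|w|)e^{|w|/2}.
\end{equation}
For $w=z^2$ we have $\cos2\theta=\Re w/|w|$, so \eqref{B} gives
$|\Phi(w)|\le C|w|^q$ when $\Re w\le-1$. This is the claim in that
half-plane.

In the half-plane $\Re w\ge-1$, consider $\Phi(w)e^{-w/2}(w+2)^{-q}$. We have
just seen that it is bounded on the line $\Re w=-1$. By \eqref{Phi} and
$q\ge1$, it is bounded on the ray $[-1,\infty)$, and it is $O(e^{|w|})$
throughout. It is therefore bounded in each of the two quadrants into which
the ray divides the half-plane, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttaub}]
Let $Y$ be $X$ multiplied by an independent symmetric random sign, so that
$F(z)=\E e^{zY}$. For real $\xi$, the function $t\mapsto F(\xi+\ii t)$ is the
Fourier transform of the finite measure $e^{\xi y}\P(Y\in\mathrm dy)$. If
$|t|>2|\xi|$, then $\cos2\theta<-3/5$, and \eqref{B} gives
\begin{equation}\label{decay}
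|F(\xi+\ii t)|\le Ct^{-2},\qquad |t|>2|\xi|,
\end{equation}
with $C$ independent of $\xi$. So Fourier inversion applies for every $\xi$.
It shows that $X$ has a continuous density $p$, twice that of $Y$ on
$(0,\infty)$, and that
\[
p(x)=\frac1\pi\int_{-\infty}^\infty F(\xi+\ii t)e^{-x(\xi+\ii t)}\dd t,
\qquad x>0.
\]
Let $x\ge1$, take $\xi=x$, and write $z=x+\ii t$. Then
$e^{z^2/2-xz}=e^{-x^2/2}e^{-t^2/2}$, and thus
\begin{equation}\label{split}
p(x)=2\varphi(x)\E R_N(x+\ii Z)
+O\Bigl(e^{-x^2}\int_{-\infty}^\infty|D(z)|\dd t\Bigr).
\end{equation}

We first bound the error term, using that $|R_N(z)|\le C|z|^2$. For
$|t|\le x$, Lemmas \ref{L1} and~\ref{L2} give, respectively,
\[
|D(z)|\le Cx^{-2N}e^{(x^2+t^2)/2}
\qquad\text{and}\qquad
|D(z)|\le Cx^{2q}e^{(x^2-t^2)/2}.
\]
Taking the geometric mean, we find
\begin{equation}\label{inner}
|D(z)|\le Cx^{q-N}e^{x^2/2},\qquad |t|\le x.
\end{equation}
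For $x<|t|\le2x$ we have $|F(z)|\le Cx^{2q}$ by Lemma~\ref{L2}, and for
$|t|>2x$ we have \eqref{decay}. Hence
\begin{equation}\label{outer}
\int_{|t|>x}|D(z)|\dd t
\le Cx^{2q+1}+C\int_x^\infty t^2e^{(x^2-t^2)/2}\dd t\le Cx^{2q+1}.
\end{equation}
By \eqref{inner} and \eqref{outer}, the error term in \eqref{split} is
$O(x^{q+1-N}\varphi(x))$.

For the main term, note that $R_N^{(2N)}(z)=O(x^{2-2N})$ uniformly on the
line $\Re z=x$. The odd moments of $Z$ vanish and
$\E(\ii Z)^{2l}/(2l)!=(-1/2)^l/l!$, so Taylor's formula gives
\[
\E R_N(x+\ii Z)
=\sum_{l=0}^{N-1}\frac{(-1/2)^l}{l!}R_N^{(2l)}(x)+O(x^{2-2N}).
\]
Comparing with \eqref{b}, we conclude that
\[
p(x)=2\varphi(x)\biggl(\sum_{j=-1}^{N-2}b_jx^{-2j}+O(x^{q+1-N})\biggr).
\]
Since $q$ is fixed and $N$ is arbitrary, this proves \eqref{p}.
\end{proof}

The proof of Theorem~\ref{Tex} is now complete.

\begin{thebibliography}{99}

\bibitem{AS}
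M. Abramowitz \& I. A. Stegun, eds.,
\emph{Handbook of Mathematical Functions}.
Dover, New York, 1972.

\bibitem{BKS}
A. A. Balkema, C. Kl\"uppelberg \& U. Stadtm\"uller,
Tauberian results for densities with Gaussian tails.
\emph{J. London Math. Soc.} (2) \textbf{51} (1995), 383--400.

\bibitem{Bender}
E. A. Bender,
An asymptotic expansion for the coefficients of some formal power series.
\emph{J. London Math. Soc.} (2) \textbf{9} (1975), 451--458.

\bibitem{Borovkov}
A. A. Borovkov,
Tauberian and Abelian theorems for rapidly decaying distributions and their
applications to stable laws. (Russian.)
\emph{Sibirsk. Mat. Zh.} \textbf{49} (2008), no. 5.

\bibitem{CSY}
M. Cs\"org\H o, Z. Shi \& M. Yor,
Some asymptotic properties of the local time of the uniform empirical process.
\emph{Bernoulli} \textbf{5} (1999), 1035--1058.

\bibitem{Darling}
D. A. Darling,
On the supremum of a certain Gaussian process.
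\emph{Ann. Probab.} \textbf{11} (1983), 803--806.

\bibitem{Fatalov}
V. R. Fatalov,
Asymptotics of large deviations of Gaussian processes of Wiener type for
$L^p$-functionals, $p>0$, and the hypergeometric function.
\emph{Sb. Math.} \textbf{194} (2003), 369--390.

\bibitem{Hardy}
G. H. Hardy,
A theorem concerning Fourier transforms.
\emph{J. London Math. Soc.} \textbf{8} (1933), 227--231.

\bibitem{Survey}
S. Janson,
Brownian excursion area, Wright's constants in graph enumeration, and other
Brownian areas.
\emph{Probab. Surveys} \textbf{4} (2007), 80--145.

\bibitem{JL}
S. Janson \& G. Louchard,
Tail estimates for the Brownian excursion area and other Brownian areas.
\emph{Electron. J. Probab.} \textbf{12} (2007), no. 58, 1600--1632.
(Numbering as in \texttt{arXiv:0707.0991}.)

\bibitem{KMM}
M. J. Kearney, S. N. Majumdar \& R. J. Martin,
The first-passage area for drifted Brownian motion and the moments of the
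Airy distribution.
\emph{J. Phys. A} \textbf{40} (2007), F863--F869. \texttt{arXiv:0706.2038}.

\bibitem{Louchard}
G. Louchard,
The Brownian excursion area: a numerical analysis.
\emph{Comput. Math. Appl.} \textbf{10} (1984), 413--417.
Erratum: \emph{Comput. Math. Appl. Part A} \textbf{12} (1986), 375.

\bibitem{Takacs}
L. Tak\'acs,
A Bernoulli excursion and its various applications.
\emph{Adv. Appl. Probab.} \textbf{23} (1991), 557--585.

\bibitem{Titchmarsh}
E. C. Titchmarsh,
\emph{The Theory of Functions}. 2nd edition.
Oxford University Press, Oxford, 1939.

\bibitem{Tolmatz}
L. Tolmatz,
Asymptotics of the distribution of the integral of the absolute value of the
Brownian bridge for large arguments.
\emph{Ann. Probab.} \textbf{28} (2000), 132--139.

\end{thebibliography}
\end{document}
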